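\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Ex}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Aop}{\mathbf A}
\newcommand{\Top}{\mathbf T}
\newcommand{\Pop}{\mathbf P}
\newcommand{\Mop}{\mathbf M}
\newcommand{\Iop}{\mathbf I}

\begin{document}

\title[Circular means and the Steinhaus problem]
{Circular means and the Steinhaus problem\\ in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a discrete set $\Lambda$ in the Euclidean or the hyperbolic plane, call
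$E$ a Steinhaus set if almost every isometric copy of $\Lambda$ has exactly one
point in $E$. For $\Lambda=\Z^2$, Jackson and Mauldin constructed such a set
using the axiom of choice, while Kolountzakis and Wolff showed that a
measurable one would have to thin out very slowly at infinity. We settle the
measurable problem for lattices in the hyperbolic plane: no orbit of a lattice,
arithmetic or not, has a measurable Steinhaus set. Nothing is assumed about the
set at infinity. More generally, for an isometry-invariant point process with
separated points and positive intensity, the number of points in a Borel set of
finite positive area is never deterministic. The proof alternates between two
estimates for a positive convolution operator, one which turns decay into
smoothness, and one which turns smoothness into better decay.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: the lattice problem of Steinhaus}
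A planar set of area $1$ contains on average one point of a randomly placed
copy of $\Z^2$. In the 1950s, Steinhaus asked whether some set contains exactly
one point of every copy. The answer was found in \cite{JM}.

\begin{thml}[Jackson, Mauldin]
There is a subset of $\R^2$ which meets every isometric copy of $\Z^2$ in
exactly one point.
\end{thml}

The construction uses the axiom of choice, and it does not supply a measurable
set.

\subsection{Measurable Steinhaus sets}
For a measurable set, it is natural to require the property only for almost
every copy. Croft \cite{Cr} and Beck \cite{Be} showed that such a set cannot be
bounded, and Kolountzakis \cite{Ko} replaced boundedness by a moment condition.
The closest predecessor of the present work is the following theorem from
\cite{KW}.

\begin{thml}[Kolountzakis, Wolff]
A measurable Steinhaus set $E$ for $\Z^2$ has $\int_E|x|^\alpha\dd x=+\infty$
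for every $\alpha>46/27$. For $n\ge3$, the lattice $\Z^n$ has no measurable
Steinhaus set in $\R^n$.
\end{thml}

Finite configurations and subgroups of lower rank are treated in \cite{KPa} and
\cite{KPf}; the second paper also reviews the literature. The planar results for
$\Z^2$ quoted here all exclude only those sets whose area outside a large disk
decays at a definite rate.

\subsection{Steinhaus sets in the hyperbolic plane}
Let $\Hy$ be the hyperbolic plane of curvature $-1$, and let
$G=\mathrm{PSL}_2(\R)$ be its group of orientation-preserving isometries. The
place of $\Z^2$ is taken by an orbit $\Gamma p$, where $p\in\Hy$ and
$\Gamma\subset G$ is a lattice, that is, a discrete subgroup of finite covolume.
We know of no earlier result on the measurable problem in this setting. The
answer is negative, at every level and without any decay assumption.

\begin{thm}\label{thm-lattice}
Let $\Gamma\subset G$ be a lattice, let $p\in\Hy$, and let $k$ be a positive
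integer. There is no Lebesgue measurable set $E\subset\Hy$ such that
\[
\#(E\cap g\Gamma p)=k\quad\text{for almost every }g\in G.
\]
\end{thm}

The group $\Gamma$ enters only through the random set $g\Gamma p$, where $g$ is
uniformly distributed in $G/\Gamma$. We say that a point process $\Pi$ in $\Hy$
is \emph{invariant} if its law is preserved by $G$, and \emph{separated} if
there is a constant $r_0>0$ such that, almost surely, distinct points of $\Pi$
are at distance at least $r_0$. The \emph{intensity} $D$ is defined by
$\Ex\,\#(\Pi\cap E)=D|E|$, where $|E|$ is the hyperbolic area.

\begin{thm}\label{thm-process}
Let $\Pi$ be a separated invariant point process in $\Hy$ of positive
intensity, and let $E$ be a Borel set with $0<|E|<+\infty$. Then
$\#(\Pi\cap E)$ is not almost surely constant.
\end{thm}

When $E$ is a large disk, the variance of this number was studied by
Bj\"orklund and Byl\'ehn \cite{BB}, by means of the spectral measure which we
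also use. As a consequence of Theorem \ref{thm-lattice}, the averaging principle
of Blichfeldt can be improved by one point when the average is an integer.

\begin{cor}\label{cor}
Let $D$ be the intensity of $g\Gamma p$, and suppose that $D|E|$ is a positive
integer $k$. Then $\#(E\cap g\Gamma p)\ge k+1$ for a set of $g\in G$ of positive
measure.
\end{cor}

\subsection{Discussion about tiling functions and the tail of the set}
There is in general no linear obstruction. Suppose that $\Gamma$ is cocompact,
and that all the non-zero eigenvalues $\frac14+t_j^2$ of the Laplacian on
$\Gamma\backslash\Hy$ exceed $\frac14$. The even function
\[
h(t)=\e^{-\cosh t}\prod_j\big(1-t^2/t_j^2\big)\,\e^{t^2/t_j^2}
\]
decays rapidly in the strip $|\operatorname{Im}t|\le1$, vanishes at each $t_j$,
and is positive at $\ii/2$. By Selberg's expansion of automorphic kernels
\cite{Iw}, it is the spherical transform of an integrable function whose sum
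over $g\Gamma p$ is a non-zero constant. So a proof has to use that we are
dealing with a set.

Let $m(R)$ be the area of a hypothetical Steinhaus set outside a disk of radius
$R$. Let $\varepsilon_n$ measure the area of its boundary layer of width
$\e^{-n}$ within a fixed disk. Roughly speaking, we show that
\[
\varepsilon_n\le C\,m(n),\qquad
m(2n)\le C\varepsilon_n^2\log^2(1/\varepsilon_n).
\]
The first estimate is a hyperbolic version of the mechanism in \cite{Be},
\cite{Ko}, \cite{KW}. The second is the main new ingredient. Its constant does
not depend on $n$, and this allows us to start an iteration from the mere fact
that $m(R)\to0$. The general scheme of improving decay and smoothness in turn is
familiar from the theory of Fourier uniqueness; see Ramos and Sousa \cite{RS}.

\subsection{Structure of the paper}
Section \ref{sec-prelim} collects the harmonic analysis we need. In Section
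\ref{sec-equation}, we rewrite the problem as a convolution equation, and show
that a solution forces a spectral gap. The first of the two estimates above is
obtained in Section \ref{sec-A}. Section \ref{sec-line} is devoted to an
inequality on the real line, from which the second estimate is derived in
Section \ref{sec-B}. The iteration is carried out in Section \ref{sec-proofs}.

\section{Harmonic analysis on the hyperbolic plane}\label{sec-prelim}

\subsection{Circular means}
We refer to \cite{He} for the standard facts in this section. We write $d(x,y)$
for the distance and $B(x,r)$ for the open disk, and we fix an origin $o$. A
radial function is identified with a function of $r=d(o,x)$. Since the perimeter
of convex sets is monotone,
\begin{equation}\label{eq-arc}
\operatorname{length}\big(\mathcal C\cap B(x,\varrho)\big)\le2\pi\sinh\varrho
\quad\text{for every circle or horocycle }\mathcal C.
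\end{equation}

Let $\Aop_rg(x)$ be the mean of $g$ over the circle of radius $r$ about $x$. We
write the spectrum of $-\Delta$ on $L^2(\Hy)$ as $\frac14+t^2$, $t\ge0$. In the
spectral representation, $\Aop_r$ is multiplication by the spherical function
$\varphi_t(r)$. For $t$ in
\[
\mathcal P:=[0,+\infty[\,\cup\,\ii[0,\tfrac12],
\]
the function $\varphi_t$ is real and $|\varphi_t|\le1$. It is positive for
$t\in\ii[0,\frac12]$, and $\varphi_{\ii/2}=1$. For $t>0$ and $r>0$, we have
\begin{gather}
0\le1-\varphi_t(r)\le(1+t^2)\,r^2,\label{eq-small}\\
\varphi_t(r)=2\e^{-r/2}\operatorname{Re}\Big\{\mathbf c(t)\,\e^{\ii tr}
\sum_{l=0}^{+\infty}a_l(t)\,\e^{-2lr}\Big\},\label{eq-HC}
\end{gather}
where $|\mathbf c(t)|^{-2}=\pi t\tanh\pi t$. The coefficients
$a_l(t)=(\frac12)_l(\frac12-\ii t)_l/(l!\,(1-\ii t)_l)$ have modulus at most $1$.

\subsection{The spherical transform}
For a radial integrable function $\kappa$, we put
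\[
\widetilde\kappa(t):=2\pi\int_0^{+\infty}\kappa(r)\varphi_t(r)\sinh r\dd r .
\]
This transform turns convolution into multiplication. On the line we use the
Fourier transform $\widehat w(\tau)=\int w(u)\e^{-\ii\tau u}\dd u$. By the
Paley--Wiener theorem, if $h$ is the Fourier transform of an even smooth function
supported in $[-V,V]$, then $h=\widetilde\kappa$, where
\begin{equation}\label{eq-inv}
\kappa(r)=\frac1{2\pi}\int_0^{+\infty}h(t)\varphi_t(r)\,t\tanh(\pi t)\dd t
\end{equation}
is smooth and vanishes for $r\ge V$. We also need a special case of the spherical
Bochner theorem for distributions \cite{Ba}.

\begin{thml}[Barker]\label{thm-barker}
Let $\mu$ be a radial signed Radon measure on $\Hy$ with
$\int(\mu*g)\,\bar g\ge0$ for all $g\in C_c^\infty(\Hy)$. Then there is a positive
measure $\sigma$ on $\mathcal P$, of polynomial growth, such that
$\int\kappa\dd\mu=\int\widetilde\kappa\dd\sigma$ for all radial
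$\kappa\in C_c^\infty(\Hy)$.
\end{thml}

\subsection{Integrals over horocycles}
For a direction $b$ at $o$, let $y(b,s)$ be the point at distance $s$ from $o$ in
that direction. If $x$ is at distance $\varrho$ from $o$, at the angle
$\vartheta$ with $b$, the Busemann function is given by
$\e^{-\beta_b(x)}=\cosh\varrho-\sinh\varrho\cos\vartheta$. Its level curves are
horocycles, and $|\nabla\beta_b|=1$. The law of cosines gives
\begin{equation}\label{eq-buse}
d(x,y(b,s))=s-\beta_b(x)+\mathrm O(\e^{-2s}),\qquad s\to+\infty,
\end{equation}
uniformly in $b$ and for $x$ in a bounded set. For $w\in L^2(\R)$, we write
\[
[w]^2:=\iint_{\R^2}\frac{|w(u)-w(u')|^2}{|u-u'|^2}\dd u\dd u'
=\int_\R|\tau|\,|\widehat w(\tau)|^2\dd\tau .
\]

\begin{lem}\label{lem-horo}
Let $v$ be a Borel function with $0\le v\le1$ which vanishes off $B(o,L)$. Put
\[
w_b(u):=\e^{u/2}\int_{\{\beta_b=u\}}v\dd\ell,
\]
where $\ell$ is arc length. Then $w_b$ vanishes off $[-L,L]$, and
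\[
0\le w_b\le C,\qquad\|w_b\|_1\le C\|v\|_1,\qquad
\int[w_b]^2\dd b\le C\|v\|_2^2,
\]
with $C$ depending only on $L$.
\end{lem}

\begin{proof}
The first two bounds follow from \eqref{eq-arc} and the coarea formula. Next,
$\widehat w_b(t)=\int v\,\e^{(1/2-\ii t)\beta_b}$ is the Helgason transform of
$v$. By the Plancherel theorem, $\|v\|_2^2$ is a constant multiple of
\[
\int_0^{+\infty}\!\!\int|\widehat w_b(t)|^2\dd b\;t\tanh(\pi t)\dd t .
\]
As $w_b$ is real, this takes care of $|t|\ge1$. For $|t|\le1$ we use
$|\widehat w_b(t)|\le\|w_b\|_1\le C\|v\|_2$.
\end{proof}

\section{The convolution equation and its spectral measure}\label{sec-equation}

\subsection{Standing assumption; the equation}
From here until the end of the proof of Theorem \ref{thm-process}, we assume
that $\Pi$ and $E$ are as in that theorem, and that $\#(\Pi\cap E)=k$ almost
surely. Then $k=D|E|\ge1$. We write $f:=1_E$. The letters $c,C$ denote positive
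constants which may depend on $\Pi$ and $E$, but never on the scale parameters.

The group $G$ acts simply transitively on the pairs of points at a given distance
$r>0$. Hence the invariant measure $\Ex\sum_{x\ne y\in\Pi}\delta_{(x,y)}$ is the
product of Haar measure and a measure in the variable $r$. In other words, there
is a positive measure $\nu$ on $[r_0,+\infty[$ such that
\begin{equation}\label{eq-second}
\Ex\sum_{x,y\in\Pi}g_1(x)g_2(y)=D\int_{\Hy}g_1\,(g_2+\Top g_2),
\qquad\Top:=\int\Aop_r\dd\nu(r),
\end{equation}
for all Borel functions $g_1,g_2\ge0$. If $g_2=f$, the left-hand side equals
$kD\int g_1$, and therefore
\begin{equation}\label{eq-main}
f+\Top f=k\quad\text{almost everywhere on }\Hy .
\end{equation}

Since $\Pi$ is separated, $\nu([0,r])\le C\e^r$. The normalized measure
\[
\mathrm dZ(r):=\frac{\mathrm d\nu(r)}{2\pi\sinh r}
\]
thus gives mass at most $C$ to every interval of length $1$. Note that
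\begin{equation}\label{eq-TZ}
\Top g(y)=\int\Big(\int_{\{d(\cdot,y)=r\}}g\dd\ell\Big)\dd Z(r).
\end{equation}
By \eqref{eq-arc}, $\Top g$ is bounded whenever $g$ is bounded and has compact
support.

\subsection{The spectral gap}
Let $\mu$ be the radial measure with $\mu*g=g+\Top g-D\int g$. By
\eqref{eq-second}, the variance of $\sum_{x\in\Pi}g(x)$ is
$D\int(\mu*g)\,\bar g$. So Theorem \ref{thm-barker} applies, and gives
\begin{equation}\label{eq-trace}
\kappa(0)+\int\kappa\dd\nu-D\,\widetilde\kappa(\ii/2)
=\int_{\mathcal P}\widetilde\kappa\dd\sigma
\end{equation}
for radial $\kappa\in C_c^\infty(\Hy)$.

\begin{lem}\label{lem-gap}
The measure $\sigma$ is supported in $[t_0,+\infty[$ for some $t_0>0$.
\end{lem}

\begin{proof}
Let $\kappa\in C_c^\infty(\Hy)$ be radial. For radial $\Psi\in L^1(\Hy)$ we have
\[
\int_{\Hy}\Psi\,(\mu*\kappa)=\int\widetilde\Psi\,\widetilde\kappa\dd\sigma .
\]
Indeed, for compactly supported $\Psi$ this is \eqref{eq-trace} applied to
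$\Psi*\kappa$. Both sides are continuous in $\Psi\in L^1$, because $\mu*\kappa$
is bounded and $\widetilde\kappa\in L^1(\sigma)$.

Let $F$ be the average of $f$ over the rotations about $o$. By \eqref{eq-main}
and $k=D|E|$, we have $\mu*F=0$. With $\Psi=F*F$, we get
$\int\widetilde F^{\,2}\,\widetilde\kappa\dd\sigma=0$. Taking
$\kappa=\kappa_1*\kappa_1$, where $\kappa_1$ runs through a real radial
approximate identity, we see that the real continuous function $\widetilde F$
vanishes on the support of $\sigma$. But $F\ge0$, so $\widetilde F>0$ on
$\ii[0,\frac12]$, and hence also near $t=0$.
\end{proof}

The next lemma is the usual logarithmic improvement of the local Weyl bound (cf.
B\'erard \cite{Br}). We include the short argument.

\begin{lem}\label{lem-weyl}
For $T\ge0$ and $V\ge1$,
\[
\sigma\big([T,T+1/V]\big)\le C(1+T)\Big(\frac1V+\frac1{\log(2+T)}\Big).
\]
\end{lem}

\begin{proof}
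By subdividing intervals, it suffices to treat $T\ge3$ and $V=\log T$. Choose an
even $\psi\in C_c^\infty(]-1,1[)$ with $\widehat\psi\ge0$ on $\R$ and
$\widehat\psi\ge1$ on $[0,1]$. Put
\[
h(t):=\widehat\psi(V(t-T))+\widehat\psi(V(t+T)),
\]
and define $\kappa$ by \eqref{eq-inv}. Then $\kappa(0)\le CT/V$ and
$|h(\ii/2)|\le C\e^{V/2}\le CT/V$. By \eqref{eq-HC}, we have
$|\kappa(r)|\le CT^{1/2}V^{-1}\e^{-r/2}$ for $r\ge r_0$. As $\kappa$ vanishes for
$r\ge V$, it follows that
$\int|\kappa|\dd\nu\le CT^{1/2}V^{-1}\e^{V/2}=CT/V$. Now \eqref{eq-trace} gives
$\int h\dd\sigma\le CT/V$. By Lemma \ref{lem-gap}, $h\ge0$ on the support of
$\sigma$, and $h\ge1$ on $[T,T+1/V]$.
\end{proof}

\subsection{The Fourier transform of the distance measure}
Fix a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and
supported in $[-\frac32,\frac32]$. For $V\ge2$ and $R\ge2V$, we consider the
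signed measure
\[
\mathrm d\zeta_{R,V}(r):=\chi\Big(\frac{r-R}V\Big)\,\e^{r/2}
\big(\mathrm dZ(r)-D\dd r\big).
\]

\begin{prop}\label{prop-zeta}
Uniformly in $R$ and $V$, we have
\[
|\widehat\zeta_{R,V}(\tau)|\le C(1+|\tau|)^{1/2}
\Big(1+\frac V{\log(2+|\tau|)}\Big),\qquad\tau\in\R .
\]
\end{prop}

\begin{proof}
We may take $\tau\ge0$. We apply \eqref{eq-trace} to
\[
\kappa(r)=\chi\Big(\frac{r-R}V\Big)\frac{\e^{r/2-\ii\tau r}}{2\pi\sinh r}.
\]
The left-hand side is $\widehat\zeta_{R,V}(\tau)$. On the support of $\kappa$ we
have $r\ge V/2$, so the derivative of order $j\le3$ of the series in
\eqref{eq-HC} is $\mathrm O(V^{-j})$ there, uniformly in $t$. Three integrations
by parts give
\[
|\widetilde\kappa(t)|\le C(1+t)^{-1/2}\,V\,(1+V|t-\tau|)^{-3},\qquad t\ge t_0 .
\]
Write $\Phi(t):=(1+t)^{1/2}(1+V/\log(2+t))$, and note that
$\Phi(t)\le C(1+|t-\tau|)\Phi(\tau)$. By Lemmas \ref{lem-gap} and
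\ref{lem-weyl}, the interval $[\tau+l/V,\tau+(l+1)/V]$ contributes at most
$C(1+|l|)^{-2}\Phi(\tau)$ to $\int|\widetilde\kappa|\dd\sigma$. We sum over
$l\in\Z$.
\end{proof}

\section{From decay to smoothness}\label{sec-A}

\subsection{Purpose of the section; the two basic quantities}
We shall bound the boundary layer of $E$ in terms of the tail
\[
m(R):=|E\setminus B(o,R)|,
\]
where $m(R)=|E|$ for $R\le0$. We fix an integer $L\ge1$ and a smooth function
$\omega$ with compact support in $B:=B(o,L)$, such that
\begin{equation}\label{eq-omega}
|B|>|E|,\qquad0\le\omega\le1,\qquad D\int\omega f\ge k-\tfrac18 .
\end{equation}
Let $B^*:=B(o,L+1)$. For $n=0,1,2,\ldots$, we define a seminorm by
\[
\|g\|_{(n)}^2:=\e^{2n}\iint_{x,y\in B^*,\;d(x,y)\le\e^{-n}}
|g(x)-g(y)|^2\dd x\dd y,
\]
and we put $\varepsilon_n:=\|f\|_{(n)}^2$.

For $0<\delta\le1$, let $\Pop_\delta$ be convolution with a smooth radial
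probability density supported in $r\le\delta$, whose derivatives of order
$j\le2$ are $\mathrm O(\delta^{-2-j})$. It is an average of operators
$\Aop_\varrho$ with $\varrho\le\delta$. We write $f_n:=\Pop_{\e^{-n}}f$. Since
the derivatives of the kernel integrate to zero,
\begin{equation}\label{eq-q}
|f_n-f|+\e^{-n}|\nabla f_n|+\e^{-2n}|\nabla^2f_n|\le Cq_n,
\end{equation}
where $q_n(x):=\e^{2n}\int_{B(x,\e^{-n})}|f(x)-f(y)|\dd y$. We have $q_n\le C$
and $q_{n+1}\le\e^2q_n$. Moreover, as $f$ takes only the values $0$ and $1$,
\begin{equation}\label{eq-qint}
\int_Bq_n\le\varepsilon_n .
\end{equation}
The following observation is well known (cf. \cite{Bz}).

\begin{lem}\label{lem-lower}
The sequence $\e^n\varepsilon_n$ does not tend to $0$.
\end{lem}

\begin{proof}
Otherwise, \eqref{eq-q} and \eqref{eq-qint} show that $f_n\to f$ and
$\nabla f_n\to0$ in $L^1(B)$. Then $f$ is constant almost everywhere on $B$,
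contrary to \eqref{eq-omega}.
\end{proof}

\subsection{The smoothing effect of circular means}
We split $\Top$ into the pieces
\[
\Top_j:=\int_{[j,j+1[}\Aop_r\dd\nu(r),\qquad j=0,1,2,\ldots.
\]

\begin{lem}\label{lem-smooth}
For $g\in L^2(\Hy)$ and $0<\varrho\le\e^{-j}$,
\[
\tfrac12\|(\Iop-\Aop_\varrho)\Top_jg\|_2^2\le
\big\langle(\Iop-\Aop_\varrho)\Top_jg,\Top_jg\big\rangle
\le C\varrho\,\e^j\|g\|_2^2 .
\]
For fixed $j$ and $g$, the middle term is $\mathrm o(\varrho)$ as $\varrho\to0$.
\end{lem}

\begin{proof}
The first inequality holds because $0\le1-\varphi_t\le2$. The multiplier $T_j(t)$
of $\Top_j$ satisfies $|T_j(t)|\le C\e^j$ for all $t\ge0$, and
$|T_j(t)|\le C\e^{j/2}t^{-1/2}$ for $t\ge1$, by \eqref{eq-HC}. In view of
\eqref{eq-small}, the function $\varrho^{-1}(1-\varphi_t(\varrho))|T_j(t)|^2$ is
bounded by $C\e^j$, and tends to $0$ for each $t$ as $\varrho\to0$. The spectral
theorem and dominated convergence give the remaining assertions.
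\end{proof}

\begin{prop}\label{prop-A}
$(a)$ For $n=0,1,2,\ldots$, we have
\[
\varepsilon_n^{1/2}\le C\sum_{j=0}^n\e^{-(n-j)/2}\,m(j)^{1/2}.
\]
$(b)$ If $m(R)=\mathrm O(\e^{-\alpha R})$ for some $\alpha>1$, then
$\e^n\varepsilon_n\to0$.
\end{prop}

\begin{proof}
Let $f^{(j)}$ be the restriction of $f$ to $\{x:d(o,x)\ge j-L-1\}$, so that
$\Top_jf=\Top_jf^{(j)}$ on $B^*$. Put $Y_n:=\sum_{j\ge n}\Top_jf$. By
\eqref{eq-main}, we have $0\le Y_n\le k$, and
\begin{equation}\label{eq-split}
\varepsilon_n^{1/2}\le\sum_{j<n}\|\Top_jf^{(j)}\|_{(n)}+\|Y_n\|_{(n)} .
\end{equation}
For $g\in L^2(\Hy)$, polar coordinates show that
\[
\|g\|_{(n)}^2\le C\sup_{\varrho\le\e^{-n}}\langle(\Iop-\Aop_\varrho)g,g\rangle .
\]
So, by Lemma \ref{lem-smooth}, the $j$-th term of the sum in \eqref{eq-split} is
at most $C\e^{-(n-j)/2}m(j-L-1)^{1/2}$, and it is $\mathrm o(\e^{-n/2})$ for
fixed $j$. The function $\sum_{j\ge n}\Top_j1_{B^*}$ is bounded uniformly in $n$,
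and vanishes where $d(o,x)<n-L-1$. As each $\Top_j$ is symmetric,
\[
\|Y_n\|_{(n)}^2\le C\int_{B^*}Y_n^2\le Ck\int_{B^*}Y_n\le C\,m(n-L-1).
\]
This gives $(a)$, after a shift of the index. For $(b)$, we multiply
\eqref{eq-split} by $\e^{n/2}$ and apply dominated convergence to the sum.
\end{proof}

\section{Level sets of convolutions on the line}\label{sec-line}

\subsection{Purpose of the section}
We estimate the set where $Z*w(s)=\int w(s-r)\dd Z(r)$ is large. Proposition
\ref{prop-zeta} leads to a bound in terms of $[w]^2$. We improve this by a factor
which is almost as small as $\|w\|_1$. The idea is to enlarge the level sets of
$w$ and of $Z*w$ at the same time. The positivity of $Z$ preserves the relation
between them, and the enlargement costs only a logarithm in the seminorm.

\subsection{A majorant for an enlarged level set}
Let $\Mop w(u)$ be the supremum of the averages of $|w|$ over the open intervals
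of length at most $1$ which contain $u$. We have
$|\Mop w(u+h)-\Mop w(u)|\le\Mop(w(\cdot+h)-w)(u)$. As observed by Kinnunen
\cite{Ki} for Sobolev spaces, the maximal theorem in $L^2$ then gives
\begin{equation}\label{eq-max}
[\Mop w]\le C[w].
\end{equation}

\begin{lem}\label{lem-major}
Let $w\ge0$ vanish off $[-K,K]$, with $w\in L^2(\R)$ and $[w]<+\infty$. Put
$W:=\{w>1\}$, and let $0<\theta\le\frac12$. There is a function $g$ with
$0\le g\le1$, vanishing off $[-K-4,K+4]$, with the following properties:

\noindent$(i)$ $g=1$ on every open interval $I$ with $|I|\le1$ and
$|I\cap W|\ge\theta|I|$;

\noindent$(ii)$ $\|g\|_1\le C\theta^{-1}\|w\|_1$ and
$[g]^2\le C\log(1/\theta)\,[w]^2$, where $C$ is absolute.
\end{lem}

\begin{proof}
We call an interval as in $(i)$ \emph{low} if the average of $w$ over it is at
most $\frac12$. The function $g_0:=\min\{1,(4\Mop w-1)^+\}$ equals $1$ on the
intervals in $(i)$ which are not low. By the weak type inequality and
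\eqref{eq-max}, we have $\|g_0\|_1\le C\|w\|_1$ and $[g_0]\le C[w]$.

Let $[w]_I^2$ be the double integral which defines $[w]^2$, restricted to
$I\times I$. We claim that
\begin{equation}\label{eq-cap}
[w]_I^2\ge\frac c{\log(1/\theta)}\quad\text{for every low interval }I .
\end{equation}
By scale invariance, we may take $I=]0,1[$. Expand
$w=\sum_{l\ge0}\gamma_l\cos\pi lu$ on $I$. By considering the even $2$-periodic
extension, we find that $\sum l\gamma_l^2\le C[w]_I^2$. As in the inequality of
Brezis and Gallouet \cite{BG}, we split the series at $l=1/\theta$. The terms with
$1\le l\le1/\theta$ add up to at most $C[w]_I\log^{1/2}(1/\theta)$ in modulus. The
sum over $l>1/\theta$ has squared $L^2$ norm at most $C\theta[w]_I^2$. If
\eqref{eq-cap} fails for a small enough $c$, the first sum is at most $\frac14$
everywhere, and the second exceeds $\frac14$ only on a set of measure less than
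$\theta$. As $\gamma_0\le\frac12$, this gives $|I\cap W|<\theta$, a contradiction.

By the Vitali covering lemma, there are disjoint low intervals $I_1,I_2,\ldots$
whose concentric dilates $5I_i$ cover all the low intervals. Their total length
is at most $\theta^{-1}|W|\le\theta^{-1}\|w\|_1$. By \eqref{eq-cap}, their number
is at most $C\log(1/\theta)[w]^2$. Let $g_i$ be the trapezoidal function which
equals $1$ on $5I_i$ and $0$ off $7I_i$. Then $[g_i]$ is an absolute constant.
We put $g:=\max_{i\ge0}g_i$, and obtain $(ii)$ from
$\|g\|_1\le\sum\|g_i\|_1$ and $[g]^2\le\sum[g_i]^2$.
\end{proof}

\subsection{The level set estimate}
In the next proposition and its proof, the constants may also depend on $K$.

\begin{prop}\label{prop-line}
Let $K\ge1$ be an integer, and put $U_0:=4K+16$. Suppose that $0\le w\le K$, that
$w$ vanishes off $[-K,K]$, and that $\|w\|_1\le\eta$, where $0<\eta\le c$. Then
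the set $S:=\{s\ge U_0:Z*w(s)\ge1\}$ satisfies
\[
\int_S\e^s\dd s\le C\eta\log(1/\eta)\,[w]^2 .
\]
\end{prop}

\begin{proof}
We may assume that $[w]<+\infty$. We put $\theta:=A\eta$, where $A$ is a large
constant to be fixed below. Afterwards, $c$ is chosen so that $\theta\le\frac12$.
\smallskip

\noindent{\bf Step I:} {\em Enlarging $S$.}
For each integer $l\ge U_0$, we have
\[
|S\cap[l,l+1]|\le\int_l^{l+1}Z*w\le C\eta\le\theta .
\]
Consider the maximal dyadic subintervals $I$ of these unit intervals for which
$|S\cap I|>\theta|I|$, and let $S^*$ be the union of their interiors. They cover
almost all of $S$, and $|S\cap I|\le2\theta|I|$ by maximality (this is the reverse
weak type argument of Stein \cite{St}). Hence
\begin{equation}\label{eq-SS}
\int_S\e^s\dd s\le2\e\,\theta\int_{S^*}\e^s\dd s .
\end{equation}

\noindent{\bf Step II:} {\em Using the positivity of $Z$.}
Let $C_0\ge1$ bound the $Z$-mass of every interval of length $2K+1$, and put
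$W:=\{w>1/(2C_0)\}$. For $s\in S$, we have
$1\le Z*w(s)\le\frac12+K\,Z*1_W(s)$, so that $Z*1_W(s)\ge1/(2K)$. Let $I$ be one
of the open intervals which make up $S^*$. Averaging over $s\in S\cap I$, we get
\[
\int\frac{|S\cap I\cap(W+r)|}{|S\cap I|}\dd Z(r)\ge\frac1{2K}.
\]
The integrand is at most $1$, and vanishes off an interval of length $2K+1$. So it
exceeds $c_1:=1/(4KC_0)$ on a set of $Z$-mass at least $1/(4K)$. For $r$ in this
set, $|(I-r)\cap W|\ge c_1\theta|I|$. Let $g$ be the function supplied by Lemma
\ref{lem-major} for $2C_0w$ and the parameter $c_1\theta$. We conclude that
\begin{equation}\label{eq-g}
Z*g\ge\frac1{4K}\ \text{ on }S^*,\qquad\|g\|_1\le\frac CA,\qquad
[g]^2\le C\log(1/\eta)\,[w]^2 .
\end{equation}

\noindent{\bf Step III:} {\em The Fourier estimate.}
Let $U=2^iU_0$, where $i=0,1,2,\ldots$, and write $\zeta:=\zeta_{3U/2,\,3U/4}$.
For $s\in[U,2U]$, the cutoff in $\zeta$ equals $1$ wherever $g(s-r)\ne0$, so
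\[
Z*g(s)\le C\int\e^{(r-s)/2}g(s-r)\dd Z(r)
\le C\e^{-s/2}|\zeta*g(s)|+C\|g\|_1 .
\]
Let $g_U$ be the part of $g$ with frequencies $|\tau|>\e^{U/4}$. By Proposition
\ref{prop-zeta},
\[
\|\zeta*(g-g_U)\|_\infty\le CU\e^{3U/8}\|g\|_1\le C\e^{U/2}\|g\|_1 .
\]
None of these constants depends on $A$. By \eqref{eq-g}, we can therefore fix $A$
so large that $|\zeta*g_U(s)|\ge c\,\e^{s/2}$ almost everywhere on
$S^*\cap[U,2U]$.

For $|\tau|>\e^{U/4}$, Proposition \ref{prop-zeta} gives
$|\widehat\zeta(\tau)|^2\le C|\tau|$. In addition, the total variation of $\zeta$
is at most $C\e^{3U/2}$. By the Plancherel theorem,
\[
\int_{S^*\cap[U,2U]}\e^s\dd s\le
C\int_{|\tau|>\e^{U/4}}\min\{|\tau|,\e^{3U}\}\,|\widehat g(\tau)|^2\dd\tau .
\]
For a given $\tau$, at most four values of $U$ satisfy
$\e^{U/4}<|\tau|\le\e^{3U}$, and the numbers $\e^{3U}<|\tau|$ add up to at most
$2|\tau|$. Summing over $U$, we get $\int_{S^*}\e^s\dd s\le C[g]^2$. The assertion
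now follows from \eqref{eq-SS} and \eqref{eq-g}.
\end{proof}

\section{From smoothness to decay}\label{sec-B}

\subsection{Smooth functions seen from far away}
Far from $B$, the operator $\Top$ sees only the integral of a smooth function
supported in $B$.

\begin{lem}\label{lem-point}
Let $g\in C_c^\infty(B)$, $N\ge1$, and $s:=d(o,y)\ge2L+2$. Then
\[
\Big|\Top g(y)-D\int g\Big|\le C\e^{-s/2}
\big(N\|g\|_2+N^{-1}\|g\|_{H^2}\big),
\]
where $H^2$ is the Sobolev space of order $2$.
\end{lem}

\begin{proof}
The function $w(r):=2\pi\e^{(s-r)/2}\sinh r\,\Aop_rg(y)$ is supported in
$[s-L,s+L]$. By \eqref{eq-arc} and the Cauchy--Schwarz inequality,
$\|w\|_2\le C\|g\|_2$. Differentiating along the geodesics from $y$, we get in the
same way $\|w''\|_2\le C\|g\|_{H^2}$. By \eqref{eq-TZ} and Proposition
\ref{prop-zeta},
\[
\Big|\Top g(y)-D\int g\Big|=\e^{-s/2}\Big|\int w\dd\zeta_{s,L+1}\Big|
\le C\e^{-s/2}\int(1+|\tau|)^{1/2}|\widehat w(\tau)|\dd\tau .
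\]
It remains to apply the Cauchy--Schwarz inequality with the weight
$N^2+N^{-2}\tau^4$, noting that
$\int(1+|\tau|)(N^2+N^{-2}\tau^4)^{-1}\dd\tau\le C$.
\end{proof}

\subsection{The quadratic estimate of the tail}

\begin{prop}\label{prop-B}
There are constants $c,C$ with the following property. Suppose that the integers
$n,R\ge0$ and the number $\eta>0$ satisfy
\begin{equation}\label{eq-cond}
\varepsilon_n\le\eta\le c,\qquad
1+\sum_{j<n}\e^j\varepsilon_j^{1/2}\le c\,\e^{R/2}.
\end{equation}
Then
\[
m(R)\le C\eta^2\log^2(1/\eta)+C\e^{-R}\eta .
\]
\end{prop}

\begin{proof}
By taking $c$ small, we ensure that $R$ exceeds any given constant.
\smallskip

\noindent{\bf Step I:} {\em Distant points of $E$ see the boundary layer.}
By \eqref{eq-q} and \eqref{eq-qint}, the function $g_j:=\omega(f_{j+1}-f_j)$ has
$\|g_j\|_2\le C\varepsilon_j^{1/2}$ and
$\|g_j\|_{H^2}\le C\e^{2j}\varepsilon_j^{1/2}$. We apply Lemma \ref{lem-point} to
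$\omega f_0$ with $N=1$, and to $g_j$ with $N=\e^j$. For $d(o,y)\ge R$, this gives
\[
\Top(\omega f_n)(y)\ge D\int\omega f-C\varepsilon_n
-C\e^{-R/2}\Big(1+\sum_{j<n}\e^j\varepsilon_j^{1/2}\Big)\ge k-\tfrac12,
\]
by \eqref{eq-omega} and \eqref{eq-cond}. On the other hand, \eqref{eq-main} shows
that $\Top(\omega f)\le\Top f=k-1$ almost everywhere on $E$. So the function
$v:=\omega|f_n-f|$ satisfies
\begin{equation}\label{eq-half}
\Top v\ge\tfrac12\quad\text{almost everywhere on }E\setminus B(o,R).
\end{equation}
We have $0\le v\le1$ and $\|v\|_2^2\le\|v\|_1\le C\eta$.
\smallskip

\noindent{\bf Step II:} {\em Removing the finest scales.}
For an integer $l\ge R$, consider the annulus $X_l:=\{y:l\le d(o,y)<l+1\}$, and
put $\delta:=\e^{-2l}$. On $X_l$, only the pieces $\Top_j$ with $|j-l|\le L+2$
contribute to $\Top(v-\Pop_\delta v)$. These operators commute with
$\Pop_\delta$, so Lemma \ref{lem-smooth} gives
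\[
\int_{X_l}|\Top(v-\Pop_\delta v)|^2\le C\delta\e^l\|v\|_2^2\le C\e^{-l}\eta .
\]
We discard from each $X_l$ the points where
$|\Top(v-\Pop_\delta v)|\ge\frac14$. Their total area is at most $C\e^{-R}\eta$.
By \eqref{eq-half}, we have $\Top\Pop_\delta v\ge\frac14$ at almost every
remaining point of $E\cap X_l$.
\smallskip

\noindent{\bf Step III:} {\em Passing from circles to horocycles.}
Let $w_b$ be the function associated with $v$ in Lemma \ref{lem-horo}, and let
$y=y(b,s)\in X_l$. By \eqref{eq-arc} and \eqref{eq-buse},
\begin{align*}
\int_{\{d(\cdot,y)=r\}}\Pop_\delta v\dd\ell
&\le\frac C\delta\int_{\{|d(x,y)-r|\le\delta\}}v(x)\dd x\\
&\le\frac C\delta\int_{|u-(s-r)|\le C\delta}w_b(u)\dd u
\le C\,\Mop w_b(s-r).
\end{align*}
In view of \eqref{eq-TZ}, there is a constant $C_1$, independent of $l$, such that
almost every remaining point $y(b,s)$ of $E\setminus B(o,R)$ satisfies
\[
Z*(C_1\Mop w_b)(s)\ge1 .
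\]
The functions $C_1\Mop w_b$ are uniformly bounded and vanish off $[-L-1,L+1]$. The
weak type inequality gives
\[
\|\Mop w_b\|_1\le C\int_0^C\min\{1,\eta/\lambda\}\dd\lambda
\le C\eta\log(1/\eta).
\]
We apply Proposition \ref{prop-line} for each $b$, with $C\eta\log(1/\eta)$ in
place of $\eta$. The area element is $\sinh s\dd s\dd b$. By \eqref{eq-max} and
Lemma \ref{lem-horo}, the remaining points have area at most
\[
C\eta\log^2(1/\eta)\int[w_b]^2\dd b\le C\eta^2\log^2(1/\eta).
\]
Adding the area discarded in Step II, we obtain the stated bound.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Exponential decay of the tail}
In Proposition \ref{prop-B}, squaring the small quantity costs a doubling of the
radius. This is exactly the balance which produces exponential decay.

\begin{lem}\label{lem-exp}
There is an $\alpha>0$ such that $m(R)=\mathrm O(\e^{-\alpha R})$.
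\end{lem}

\begin{proof}
We put
\[
M_n:=\max_{0\le j\le n}\e^{-(n-j)/2}m(j),\qquad
\ell_n:=1+\log(M_0/M_n).
\]
Then $M_n$ decreases to $0$, and
\begin{equation}\label{eq-slow}
M_n\ge\e^{-(n-i)/2}M_i,\qquad0\le i\le n .
\end{equation}
Proposition \ref{prop-A} $(a)$ gives $\varepsilon_n\le C_2M_n$. In particular,
$\varepsilon_n\to0$, so that $\sum_{j<n}\e^j\varepsilon_j^{1/2}=\mathrm o(\e^n)$.
Hence \eqref{eq-cond} holds for large $n$, with $R=2n$ and $\eta=C_2M_n$. Since
$\e^{-2n}\le CM_n$, Proposition \ref{prop-B} yields
\[
m(2n)\le CM_n^2\ell_n^2 .
\]
After increasing $C$, this holds for all $n\ge0$. If $0\le j\le2n$ and
$i=\lfloor j/2\rfloor$, then \eqref{eq-slow} shows that
\[
\e^{-(2n-j)/2}m(j)\le C\e^{-(n-i)}M_i^2\ell_i^2\le CM_n^2\ell_n^2 .
\]
Thus $M_{2n}\le CM_n^2\ell_n^2$, that is, $\ell_{2n}\ge2\ell_n-2\log\ell_n-C$.
As $\ell_n\to+\infty$, there is an $n_0\ge1$ such that
\[
\ell_{2n}\ge2\ell_n\big(1-\ell_n^{-1/2}\big)\ge\tfrac32\ell_n,\qquad n\ge n_0 .
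\]
Along $n=2^in_0$, the numbers $\ell_n$ grow at least geometrically, so the
product of the factors $1-\ell_n^{-1/2}$ is positive. It follows that
$\ell_n\ge cn$ along this sequence, and then for all $n$ by monotonicity. Since
$m(n)\le M_n$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm-process}}
We keep the standing assumption of Section \ref{sec-equation}, and derive a
contradiction. Let $\alpha^*$ be the supremum of the exponents $\alpha$ for which
$m(R)=\mathrm O(\e^{-\alpha R})$. By Lemma \ref{lem-exp}, $\alpha^*>0$.

Suppose that $\alpha^*\le1$, and take $0<\alpha<\alpha^*$. Proposition
\ref{prop-A} $(a)$ gives $\varepsilon_n\le C_\alpha\e^{-\alpha n}$, whence
\[
1+\sum_{j<n}\e^j\varepsilon_j^{1/2}=\mathrm O\big(\e^{(2-\alpha)n/2}\big).
\]
For a large integer $R$, the conditions \eqref{eq-cond} are therefore met by
$n=\lfloor R/(2-\alpha)\rfloor-n_1$ and $\eta=C_\alpha\e^{-\alpha n}$, where $n_1$
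is a large integer independent of $R$. As $\alpha<1$, Proposition \ref{prop-B}
gives
\[
m(R)=\mathrm O\big(R^2\,\e^{-2\alpha R/(2-\alpha)}\big).
\]
Letting $\alpha\to\alpha^*$, we find that
$\alpha^*\ge2\alpha^*/(2-\alpha^*)>\alpha^*$, which is absurd.

So $\alpha^*>1$. Then $\e^n\varepsilon_n\to0$ by Proposition \ref{prop-A} $(b)$,
and this contradicts Lemma \ref{lem-lower}.\qed

\subsection{Proofs of Theorem \ref{thm-lattice} and Corollary \ref{cor}}
Since $\Gamma p$ is countable, a change of $E$ by a null set affects
$\#(E\cap g\Gamma p)$ only for a null set of $g$. So we may take $E$ to be a Borel
set. Let $g$ be distributed according to the invariant probability measure on
$G/\Gamma$. Then $\Pi=g\Gamma p$ is an invariant point process of finite positive
intensity $D$. It is separated, because $\Gamma$ acts transitively by isometries
on the discrete set $\Gamma p$. If $\#(\Pi\cap E)=k$ almost surely, then
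$|E|=k/D$ is finite and positive, and this is excluded by Theorem
\ref{thm-process}. This proves Theorem \ref{thm-lattice}.

In the setting of Corollary \ref{cor}, the integer-valued random variable
$\#(\Pi\cap E)$ has mean $k$ and is not almost surely constant. Hence it is at
least $k+1$ with positive probability.\qed

\section{Final remarks}

\subsection{Where the hypotheses were used}
We did not need any information about gaps between eigenvalues, or about the
multiplicities of the distances in $\Gamma p$. The enlargement argument of
Proposition \ref{prop-line} replaces such information by the positivity of $Z$.
That $f$ is an indicator function was essential in two places. It gives the $L^1$
bound \eqref{eq-qint} from a quadratic energy, and it makes $\Top f$ drop by a
full unit on $E$, which leads to \eqref{eq-half}.

\subsection{Scope of the results}
The majorant in Lemma \ref{lem-major} uses that the seminorm of order $\frac12$ is
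invariant under dilations and stable under maxima. This order comes from the
dimension being $2$. We make no claim here about hyperbolic spaces of higher
dimension, about the Euclidean plane, or about non-measurable sets.

\end{document}
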